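\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpO}{\Sp^G_{\cO}}
\newcommand{\tE}{\widetilde E}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newtheorem*{motivating}{Main Question}
\newtheorem*{definition*}{Definition}
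\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\title{Duality and invertibility in incomplete equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the genuine equivariant stable category, the dualizable objects are the compact ones. This fails as soon as some transfers are missing: Lewis showed that an orbit is dualizable in the category indexed on a universe $U$ exactly when it embeds in $U$.

We determine all of the dualizable objects, both for an arbitrary universe of a compact Lie group and for an arbitrary indexing system of a finite group. They are the retracts of finite complexes built from admissible orbits. For finite groups, we show that the Picard group is finitely generated and compute its rank. We also classify the thick tensor ideals of compact objects and of dualizable objects in terms of those of the genuine category.
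\end{abstract}

\maketitle

\section{Introduction}

A group $G$ has many stable homotopy categories. They range from naive $G$-spectra, which have no transfers, to genuine $G$-spectra, which have all of them. The classical intermediate examples are the categories $\Sp^G_U$, in which we invert the spheres of those representations that occur in a universe $U$~\cite{LMS}. For finite $G$, Blumberg and Hill organized the possible collections of transfers into indexing systems~\cite{BHNinfty} and attached a stable category to each of them~\cite{BHStable}. We work with the spectral Mackey functor form of this category, which we denote by $\SpO$.

The smash product on genuine $G$-spectra is well understood. The dualizable objects are the retracts of finite complexes. The invertible objects were described by Fausk--Lewis--May~\cite{FLM}, building on the homotopy representations of tom Dieck--Petrie~\cite{tDP}. For finite $G$, Balmer--Sanders~\cite{BS} found the prime ideals of compact objects, and Barthel--Hausmann--Naumann--Nikolaus--Noel--Stapleton~\cite{BHNNNS} completed the classification of thick ideals when $G$ is abelian.

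All of this work uses that the orbits are dualizable. Lewis proved that $G/H_+$ is dualizable in $\Sp^G_U$ if and only if $G/H$ embeds in $U$~\cite{Lewis}. His theorem does not decide the question for other objects, since non-dualizable cells can cancel in a complex. To our knowledge, the following has remained open.

\begin{motivating}
What are the dualizable objects, the invertible objects, and the thick tensor ideals of an incomplete equivariant stable category?
\end{motivating}

The answers are governed by a closure operation on subgroups. The resulting equivalence relation also appears in the work of Barnes--Hill--K\k{e}dziorek on rational incomplete Mackey functors~\cite{BHK}.

\begin{definition*}[Definition~\ref{def:Closure}]
A subgroup $H$ of a finite group $G$ is \textbf{$\cO$-closed} if $\cO$ contains the transfer from $H$ to $G$. We write $\cl K$ for the smallest $\cO$-closed subgroup containing $K$.
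\end{definition*}

No proper subgroup of $\cl K$ that contains $K$ has a transfer to $\cl K$. Because of this, there is a symmetric monoidal map of geometric fixed point functors
\[
\rho_K\colon \Phi^{\cl K}\to\Phi^K.
\]
These maps are the only obstruction to dualizing a compact object.

\begin{theorem*}[Theorem~\ref{thm:Dual}]
For $X$ in $\SpO$, the following are equivalent.
\begin{enumerate}
\item $X$ is dualizable.
\item $X$ is compact and $\rho_K$ is an equivalence on $X$ for every $K$.
\item $X$ is in the thick subcategory generated by the $G/H_+$ with $H$ an $\cO$-closed subgroup.
\end{enumerate}
\end{theorem*}

For universes, a variant of the argument applies to all compact Lie groups.

\begin{theorem*}[Theorem~\ref{thm:Universe} and Corollary~\ref{cor:Manifold}]
Let $U$ be a universe for a compact Lie group $G$. The dualizable objects of $\Sp^G_U$ form the thick subcategory generated by the orbits that embed in $U$. A closed smooth $G$-manifold is dualizable if and only if each of its orbits embeds in $U$.
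\end{theorem*}

For the remaining results $G$ is finite. There are two small tensor triangulated categories to consider, the compact objects and the dualizable ones. Section~\ref{sec:Ideals} shows that only the ideals of the second depend on $\cO$. Write $\Sp^G$ for genuine $G$-spectra, and write $\Phi^K\cJ$ for the thick subcategory of finite spectra generated by the $\Phi^KY$ with $Y\in\cJ$.

\begin{theorem*}[Theorems~\ref{thm:CompactIdeals} and~\ref{thm:DualIdeals}]
The functor $\SpO\to\Sp^G$ induces a bijection on thick ideals of compact objects and a homeomorphism of their Balmer spectra. It also identifies the thick ideals of dualizable objects of $\SpO$ with those thick ideals $\cJ$ of compact genuine $G$-spectra for which $\Phi^K\cJ=\Phi^{\cl K}\cJ$ for all $K$.
\end{theorem*}

In Section~\ref{sec:Picard} we turn to invertible objects. Such an object $X$ has a dimension function $n$, defined by $\Phi^KX\simeq S^{n(K)}$.

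\begin{theorem*}[Theorem~\ref{thm:Picard}]
The dimension homomorphism on $\Pic(\SpO)$ has finite kernel. Its image has finite index in the group of conjugation invariant integer valued functions $n$ such that
\begin{enumerate}
\item $n(K)=n(\cl K)$ for all $K$, and
\item $n(K)-n(H)=\sum_{K<L<H}\big(n(L)-n(H)\big)$ whenever $K$ is normal in $H$ and $H/K\cong C_p\times C_p$ for a prime $p$.
\end{enumerate}
\end{theorem*}

This determines the rank of the Picard group. We do not compute its torsion subgroup or the index of the image.

The existence statements in the last two theorems both come from attaching admissible cells one orbit type at a time. That method goes back to Swan~\cite{Swan} and tom Dieck--Petrie~\cite{tDP}, and Krause developed a stable form of it for genuine spectra~\cite{Krause}. Our point is that the obstruction at each stage can be read off from the associated genuine spectrum, while the cells can be attached in the incomplete category.

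\section{Incomplete stable categories}\label{sec:Setup}

This section fixes a model for $\SpO$ and records how isotropy separation works in it. Except in Section~\ref{ssec:Universes}, the group $G$ is finite. We write $\Loc(-)$ for the localizing subcategory generated by a collection of objects.

\subsection{Closed subgroups}

We encode an indexing system by its indexing category $\cO$~\cite{BHOTamb}. This is a subcategory of finite $G$-sets that contains all objects, is stable under pullback, and has finite coproducts given by disjoint union. It contains every injection. We say that $L\leq H$ is \textbf{admissible in $H$} if $G/L\to G/H$ is in $\cO$. A map $U\to G/H$ is in $\cO$ exactly when the stabilizers of the points over $eH$ are admissible in $H$.

\begin{definition}\label{def:Closure}
A subgroup is \textbf{$\cO$-closed}, or simply \textbf{closed}, if it is admissible in $G$. The \textbf{closure} $\cl K$ of $K$ is the intersection of the closed subgroups containing $K$.
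\end{definition}

Conjugates of closed subgroups are closed. So are intersections, by pullback stability, and hence $\cl K$ is closed. By composition, a subgroup that is admissible in a closed subgroup is itself closed.

\subsection{Spectral Mackey functors}

Let $\cA_{\cO}$ be the $(2,1)$-category of finite $G$-sets in which a morphism from $S$ to $T$ is a span $S\leftarrow U\to T$ with $U\to S$ in $\cO$. It is semiadditive. Products of maps in $\cO$ are in $\cO$~\cite[Lemma 4.1]{BHBi}, so the Cartesian product makes $\cA_{\cO}$ symmetric monoidal.

\begin{definition}
Let $\SpO$ be the $\infty$-category of finite product preserving functors $\cA_{\cO}^{op}\to\Sp$, with the Day convolution product $\wedge$ (see~\cite{Barwick}). We write $X^H$ for $X(G/H)$.
\end{definition}

When $\cO$ contains all maps, this is the category $\Sp^G$ of genuine $G$-spectra~\cite{GM},~\cite[Section 9]{BaHo}. In general, a symmetric monoidal functor from $\cA_{\cO}$ to a stable presentably symmetric monoidal $\infty$-category that preserves finite sums extends uniquely to a symmetric monoidal left adjoint on $\SpO$. The same holds for symmetric monoidal natural transformations~\cite[Section 4.8]{HA}. We use three symmetric monoidal left adjoints.
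\begin{enumerate}
\item The inclusion of finite $G$-sets in $\cA_{\cO}$ induces a suspension spectrum functor $\Sigma^\infty$ from pointed $G$-spaces, which we usually omit from the notation. The orbits $G/H_+$ are compact generators, and $X^H=\map(G/H_+,X)$.
\item The inclusion of $\cA_{\cO}$ in the category of all spans induces $i\colon\SpO\to\Sp^G$.
\item The functor $T\mapsto T^H$ induces the geometric fixed points $\Phi^H$. This takes values in spectra with an action of $W=N_G(H)/H$, that is, in $\bS[W]$-modules. We have $\Phi^H\Sigma^\infty A\simeq\Sigma^\infty A^H$ and $\Phi^H i\simeq\Phi^H$.
\end{enumerate}
Applying $\Phi^H$ to maps out of $G/H_+$ gives a natural $W$-equivariant map
\[
\gamma_H\colon X^H\to \map_{\bS[W]}(\bS[W],\Phi^HX)\simeq\Phi^HX.
\]

The tom Dieck splitting (compare~\cite{Lewis,BHStable}) has a short proof in this model.

\begin{proposition}\label{prop:Splitting}
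For a pointed $G$-space $A$, there is a natural equivalence
\[
(\Sigma^\infty A)^H\simeq\bigoplus_{(L)}(\Sigma^\infty A^L)_{h(N_H(L)/L)},
\]
where the sum is over $H$-conjugacy classes of subgroups admissible in $H$. The map $\gamma_H$ restricts to the identity on the summand $L=H$.
\end{proposition}

\begin{proof}
For a finite $G$-set $T$, the groupoid $\cA_{\cO}(G/H,T)$ consists of finite $H$-sets over $T$ with admissible stabilizers. It is the free symmetric monoidal groupoid on the orbits among these, which form the groupoid $\coprod_{(L)}(T^L)_{h(N_H(L)/L)}$. Group completion gives the result for $A=T_+$, naturally for $G$-maps. Both sides preserve sifted colimits, so the result extends to $A=B_+$ for any $G$-space $B$. The pointed case follows by taking cofibers.
\end{proof}

\subsection{Isotropy separation}

For a family $\cF$ of subgroups, we have the usual cofiber sequence $E\cF_+\to S^0\to\tE\cF$. For every $X$, the object $E\cF_+\wedge X$ is in $\Loc(G/K_+\mid K\in\cF)$.

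\begin{lemma}\label{lem:Geometric}
Suppose $\cF$ contains every proper subgroup of $H$ that is admissible in $H$. Then $\gamma_H$ is an equivalence on $\tE\cF\wedge X$ for all $X$. In particular, $(\tE\cF\wedge X)^H=0$ if $H\in\cF$.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $X$, so we may take $X=T_+$. Apply Proposition~\ref{prop:Splitting} to $\tE\cF\wedge T_+$. The summands with $L\neq H$ vanish.
\end{proof}

\begin{lemma}\label{lem:Conservative}
If $\Phi^HX=0$ for all $H$, then $X=0$.
\end{lemma}

\begin{proof}
Let $\cF$ be the largest family such that $X^K=0$ for all $K\in\cF$. By Lemma~\ref{lem:Geometric}, we have $(E\cF_+\wedge X)^K=0$ for $K\in\cF$. Hence $E\cF_+\wedge X=0$ and $X\simeq\tE\cF\wedge X$. If $H$ were a minimal subgroup outside $\cF$, the same lemma would give $X^H\simeq\Phi^HX=0$, contradicting maximality.
\end{proof}

We also need some standard facts about compact objects~\cite{Neeman}.

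\begin{lemma}[Neeman, Thomason]\label{lem:Neeman}
In a compactly generated stable $\infty$-category, let $\cJ$ be a thick subcategory of compact objects.
\begin{enumerate}
\item Every compact object of the ambient category that lies in $\Loc(\cJ)$ is in $\cJ$.
\item Let $Z\to Z'$ have cofiber in $\Loc(\cJ)$, and let $C\to Z'$ have compact source. There is a map $C'\to C$ with cofiber in $\cJ$ such that $C'\to Z'$ lifts to $Z$.
\item If $M$ is compact in the localization away from $\Loc(\cJ)$, then $M\oplus\Sigma M$ is the localization of a compact object.
\end{enumerate}
\end{lemma}

\section{Dualizable objects}\label{sec:Dual}

We now construct the maps $\rho_K$ and use them to recognize dualizable objects. The link is the classical fact that a monoidal natural transformation between strong symmetric monoidal functors is invertible on any dualizable object $X$. Its inverse is the transpose of its value on the dual $DX$.

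\subsection{Comparing geometric fixed points}

\begin{lemma}\label{lem:Rho}
The inclusions $A^{\cl K}\subset A^K$ extend to a symmetric monoidal natural transformation $\rho_K\colon\Phi^{\cl K}\to\Phi^K$ of functors $\SpO\to\Sp$.
\end{lemma}

\begin{proof}
Put $H=\cl K$, and let $f\colon U\to S$ be in $\cO$. We claim that
\[
U^H=S^H\times_{S^K}U^K.
\]
Let $u\in U^K$ have $f(u)\in S^H$. Pulling $f$ back along the map $G/H\to S$ given by $f(u)$ shows that the stabilizer of $u$ in $H$ is admissible in $H$. It is therefore a closed subgroup containing $K$, and so it equals $H$. This proves the claim.

The claim says that the inclusions $T^H\to T^K$ commute with the backward legs of spans. They also commute with the forward legs and with products. They thus form a symmetric monoidal transformation between the two functors from $\cA_{\cO}$ to spans of finite sets (see~\cite[Appendix C]{BaHo}). This extends to $\SpO$.
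\end{proof}

\begin{definition}
An object $X$ is \textbf{balanced} if $\rho_K\colon\Phi^{\cl K}X\to\Phi^KX$ is an equivalence for every $K$.
\end{definition}

The balanced objects form a localizing subcategory that is closed under smash products. It contains $G/H_+$ for closed $H$, because $K$ and $\cl K$ lie in the same conjugates of $H$. These orbits generate it.

\begin{proposition}\label{prop:Balanced}
Let $\cF$ be a family, and let $X$ be balanced with $\Phi^KX=0$ for all $K\notin\cF$. Then $X$ is in $\Loc(G/H_+\mid H\in\cF\text{ closed})$.
\end{proposition}

\begin{proof}
There is a cofiber sequence $X'\to X\to Z$ in which $X'$ is in the stated subcategory and $Z^H=0$ for all closed $H\in\cF$. The object $Z$ is balanced, and $\Phi^KZ=0$ for $K\notin\cF$.

Suppose that $Z\neq0$. By Lemma~\ref{lem:Conservative} and balancedness, there is a closed $H$ with $\Phi^HZ\neq0$. Choose one of least order. Then $H\in\cF$, so $Z^H=0$. Now consider the family
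\[
\cF'=\{K\mid |\cl K|<|H|\}.
\]
We have $\Phi^KZ=0$ for $K\in\cF'$, so $Z\simeq\tE\cF'\wedge Z$ by Lemma~\ref{lem:Conservative}. The proper subgroups admissible in $H$ are closed, so they belong to $\cF'$. Lemma~\ref{lem:Geometric} gives $Z^H\simeq\Phi^HZ\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Dual}
For $X$ in $\SpO$, the following are equivalent.
\begin{enumerate}
\item $X$ is dualizable.
\item $X$ is compact and balanced.
\item $X$ is in the thick subcategory generated by the $G/H_+$ with $H$ closed.
\end{enumerate}
\end{theorem}

\begin{proof}
A dualizable object is compact because the unit is, and it is balanced because the $\rho_K$ are monoidal. So (1) implies (2). Proposition~\ref{prop:Balanced} for the family of all subgroups, together with Lemma~\ref{lem:Neeman}(1), shows that (2) implies (3).

If $H$ is closed, then both of the spans
\[
\ast\leftarrow G/H\xrightarrow{\Delta}G/H\times G/H
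\quad\text{and}\quad
G/H\times G/H\xleftarrow{\Delta}G/H\to\ast
\]
are morphisms of $\cA_{\cO}$. They exhibit $G/H$ as its own dual. The dualizable objects form a thick subcategory, so (3) implies (1).
\end{proof}

In particular, a finite pointed $G$-complex $A$ is dualizable exactly when each inclusion $A^{\cl K}\subset A^K$ is an isomorphism on integral homology.

\subsection{Universes for compact Lie groups}\label{ssec:Universes}

In this subsection, $G$ is a compact Lie group, $U$ is a $G$-universe, and all subgroups are compact. We regard $\Sp^G_U$ as the presentably symmetric monoidal $\infty$-category obtained from pointed $G$-spaces by universally inverting the spheres $S^V$ of the finite dimensional representations $V\subset U$~\cite{Robalo}. It is compactly generated by the orbits~\cite{LMS}.

Here we define $\cl K$ to be the subgroup of elements fixing $U^K$ pointwise. This is a finite intersection of stabilizers of vectors, and $U^n\cong U$, so $G/\cl K$ embeds in $U$. Conversely, if $G/H$ embeds in $U$, then $H=\cl H$ and $(G/H)^K=(G/H)^{\cl K}$ for all $K$. Thus $G/K\mapsto G/\cl K$ is left adjoint to the inclusion of the embeddable orbits in the orbit category.

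\begin{theorem}\label{thm:Universe}
The dualizable objects of $\Sp^G_U$ form the thick subcategory generated by the $G/H_+$ for which $G/H$ embeds in $U$.
\end{theorem}

\begin{proof}
These orbits are dualizable~\cite{LMS,Lewis}, so we need only prove the other inclusion.

View pointed $G$-spaces as presheaves on the orbit category. Precomposition with $G/K\mapsto G/\cl K$ defines a functor $c$ with $(cA)^K=A^{\cl K}$. It is symmetric monoidal and preserves colimits, and the projections $G/K\to G/\cl K$ give a symmetric monoidal transformation $c\to\mathrm{id}$. Restriction of presheaves along a left adjoint is left Kan extension along its right adjoint. Hence $cA$ is built by colimits from embeddable orbits.

The assignment $A\mapsto(\Sigma^\infty cA\to\Sigma^\infty A)$ is a symmetric monoidal left adjoint to the arrow category of $\Sp^G_U$, with its pointwise product. For $V\subset U$, the map $cS^V\to S^V$ is an equivalence, so $S^V$ goes to an invertible object. By the universal property, $c$ and $c\to\mathrm{id}$ extend to a symmetric monoidal left adjoint and a symmetric monoidal transformation on $\Sp^G_U$. The extension takes all orbits, and hence all objects, into the localizing subcategory generated by the embeddable orbits.

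If $X$ is dualizable, then $cX\to X$ is an equivalence and $X$ is compact. Lemma~\ref{lem:Neeman}(1) finishes the proof.
\end{proof}

This gives a converse to Atiyah duality.

\begin{corollary}\label{cor:Manifold}
Let $M$ be a closed smooth $G$-manifold. Then $M_+$ is dualizable in $\Sp^G_U$ if and only if every orbit of $M$ embeds in $U$.
\end{corollary}

\begin{proof}
Sufficiency follows from equivariant triangulation~\cite{Illman}. Conversely, the functor $A\mapsto\Sigma^\infty A^K$ inverts the spheres $S^V$ and so extends to $\Sp^G_U$. Applying it to the equivalence $cM_+\to M_+$ shows that $M^{\cl K}\subset M^K$ is a homology isomorphism. Both spaces are finite disjoint unions of closed manifolds. Mod $2$ homology shows that their components correspond and have the same dimensions, so $M^{\cl K}=M^K$. Taking $K$ to be the stabilizer of a point gives $K=\cl K$.
\end{proof}

\section{Thick ideals}\label{sec:Ideals}

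We return to a finite group and an indexing category. We first show that ideals are detected by geometric fixed points, and we then determine which collections of geometric fixed points occur.

\subsection{Detection}

Detection is known for genuine spectra~\cite{BS,BGH}. We give a version of the isotropy separation argument that uses no duality and treats two cases together.
\begin{enumerate}
\item In the \textbf{compact case}, $\cS$ is the set of all subgroups and $\cK$ is the category of compact objects of $\SpO$.
\item In the \textbf{dualizable case}, $\cS$ is the set of closed subgroups and $\cK$ is the category of dualizable objects.
\end{enumerate}
In both cases, $\cK$ is the thick subcategory generated by the $G/H_+$ with $H\in\cS$.

List representatives $H_1,\dots,H_r$ of the conjugacy classes in $\cS$ so that their orders are nondecreasing. Let $\cF_j$ consist of those $K$ for which the smallest member of $\cS$ containing $K$ is conjugate to one of $H_1,\dots,H_j$. These are families, with $\cF_0$ empty and $\cF_r$ the family of all subgroups. The family $\cF_{j-1}$ contains every proper subgroup admissible in $H_j$. We also have
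\begin{equation}\label{eq:Cells}
(E\cF_j)_+\in\Loc\big((G/H_k)_+\mid k\leq j\big).
\end{equation}
This is clear in the compact case, and it follows from Proposition~\ref{prop:Balanced} in the dualizable case. Set
\[
B_j=(G/H_j)_+\wedge\tE\cF_{j-1}.
\]

\begin{lemma}\label{lem:Layer}
There is an equivalence $B_j\wedge\Phi^{H_j}Z\simeq B_j\wedge Z$ for every $Z$ in the compact case, and for every balanced $Z$ in the dualizable case.
\end{lemma}

\begin{proof}
Write $H=H_j$, $W=N_G(H)/H$, and $\tE=\tE\cF_{j-1}$. Lemma~\ref{lem:Geometric} identifies $(\tE\wedge Z)^H$ with $\Phi^HZ$, so evaluation gives a map $G/H_+\wedge\Phi^HZ\to\tE\wedge Z$. Combine this with the diagonal of $G/H$ and smash with $\tE$ to obtain
\[
B_j\wedge\Phi^HZ\to B_j\wedge Z.
\]
It suffices to check that this is an equivalence on $\Phi^K$ for $K\in\cS$, since both sides are balanced in the dualizable case. For such $K$, we have $\Phi^KB_j=0$ unless $K$ is conjugate to $H$. On $\Phi^H$ we get the self-map of $W_+\wedge\Phi^HZ$ that acts by $w$ on the summand indexed by $w$. This is an equivalence.
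\end{proof}

\begin{proposition}\label{prop:Detection}
In either case, let $\cJ$ be a thick ideal of $\cK$ and let $X\in\cK$. Then $X\in\cJ$ if and only if $\Phi^HX\in\Phi^H\cJ$ for all $H\in\cS$.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. By Lemma~\ref{lem:Neeman}(1), it is enough to show that $X$ is in $\cL=\Loc(\cJ)$. The object $X$ has a finite filtration with quotients
\[
(E\cF_j)_+\wedge\tE\cF_{j-1}\wedge X.
\]
By~\eqref{eq:Cells}, the $j$th quotient is in $\Loc(B_j\wedge X)$.

Since $B_j\in\Loc(\cK)$, we have $B_j\wedge Y\in\cL$ for all $Y\in\cJ$. The finite spectra $E$ with $B_j\wedge E\in\cL$ form a thick subcategory, which contains $\Phi^{H_j}\cJ$ by Lemma~\ref{lem:Layer}. It therefore contains $\Phi^{H_j}X$. The same lemma now gives $B_j\wedge X\in\cL$.
\end{proof}

For a thick ideal $\cI$ of $\cK$, let $i_\ast\cI$ be the thick ideal of compact genuine $G$-spectra generated by $i(\cI)$. Every thick subcategory of finite spectra is an ideal, so $\Phi^H(i_\ast\cI)=\Phi^H\cI$ for all $H$. Proposition~\ref{prop:Detection} then gives
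\begin{equation}\label{eq:Contract}
\cI=\{X\in\cK\mid iX\in i_\ast\cI\}.
\end{equation}
In particular, $i_\ast$ is injective in both cases.

\begin{theorem}\label{thm:CompactIdeals}
The map $i_\ast$ is a bijection from thick ideals of compact objects of $\SpO$ to thick ideals of compact objects of $\Sp^G$. The functor $i$ induces a homeomorphism of the Balmer spectra~\cite{Balmer} of compact objects.
\end{theorem}

\begin{proof}
Let $Y$ be a compact genuine $G$-spectrum. Then $Y\oplus\Sigma Y$ is a finite $G$-spectrum, so $S^V\wedge(Y\oplus\Sigma Y)\simeq\Sigma^\infty A_Y$ for some representation $V$ and some finite pointed $G$-complex $A_Y$. The object $\Sigma^\infty A_Y$ is the image of a compact object of $\SpO$, and it generates the same thick ideal as $Y$. So $i_\ast$ is surjective, and by~\eqref{eq:Contract} its inverse is given by taking preimages.

Preimages of primes are prime. Conversely, suppose that the preimage of $\cJ$ is prime and that $Y\wedge Y'\in\cJ$. Then $A_Y\wedge A_{Y'}\in\cJ$. Hence one of $A_Y$ and $A_{Y'}$ is in $\cJ$, and so one of $Y$ and $Y'$ is. Thus the map of Balmer spectra is bijective. The topologies are defined by supports, the support of $iX$ corresponds to that of $X$, and $Y$ has the same support as $A_Y$. So the map is a homeomorphism.
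\end{proof}

\subsection{Attaching admissible cells}

From now on, $H_j$ and $\cF_j$ refer to the dualizable case unless we say otherwise. A module is \textbf{perfect} if it is compact. The next lemma lets us change the geometric fixed points of a dualizable object at $H_j$ without disturbing them at larger subgroups.

\begin{lemma}\label{lem:Attach}
Let $H=H_j$ and $W=N_G(H)/H$. Let $X$ be dualizable, and let $f\colon P\to\Phi^HX$ be a map of $\bS[W]$-modules with $P$ perfect. There is a dualizable $X'$ such that $\Phi^KX'\simeq\Phi^KX$ for $K\notin\cF_j$, and such that $\Phi^HX'$ is the cofiber of $f$ as an $\bS[W]$-module.
\end{lemma}

\begin{proof}
The object $C=G/H_+\wedge_WP$ is dualizable. It has $\Phi^HC\simeq P$, and $\Phi^KC=0$ for $K\notin\cF_j$. By Lemma~\ref{lem:Geometric} and adjunction, there is a map $C\to\tE\cF_{j-1}\wedge X$ that induces $f$ on $\Phi^H$.

By Proposition~\ref{prop:Balanced}, the cofiber of $X\to\tE\cF_{j-1}\wedge X$ is in the localizing subcategory generated by the $(G/H_k)_+$ with $k<j$. Lemma~\ref{lem:Neeman}(2) gives a map $C'\to C$, with cofiber in the thick subcategory generated by these orbits, and a lift $C'\to X$. The object $C'$ is dualizable, and $C'\to C$ is an equivalence on $\Phi^K$ for $K\notin\cF_{j-1}$. Take $X'$ to be the cofiber of $C'\to X$.
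\end{proof}

To find suitable maps $f$, we use the following observation about genuine spectra.

\begin{lemma}\label{lem:Perfect}
Let $H=H_j$ and $W=N_G(H)/H$. If $Z\in\Sp^G$ is in the thick subcategory generated by the $G/K_+$ with $K\in\cF_j$, then $\Phi^HZ$ is a perfect $\bS[W]$-module.
\end{lemma}

\begin{proof}
For $K\in\cF_j$ we have $|K|\leq|H|$. So $(G/K)^H$ is either empty or a free $W$-orbit.
\end{proof}

\subsection{Ideals of dualizable objects}

\begin{theorem}\label{thm:DualIdeals}
The map $i_\ast$ is a bijection from thick ideals of dualizable objects of $\SpO$ to those thick ideals $\cJ$ of compact objects of $\Sp^G$ that satisfy $\Phi^K\cJ=\Phi^{\cl K}\cJ$ for all $K$.
\end{theorem}

\begin{proof}
We have shown that $i_\ast$ is injective. Its values satisfy the condition because dualizable objects are balanced. Now suppose that $\cJ$ satisfies the condition. Fix $m$ and a finite spectrum $E\in\Phi^{H_m}\cJ$. By Proposition~\ref{prop:Detection} for genuine spectra, it suffices to find a dualizable $X$ such that $\Phi^KX\in\Phi^K\cJ$ for all $K$ and $E$ is a retract of $\Phi^{H_m}X$.

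We show by descending induction on $j\leq m-1$ that there is a dualizable $X$ such that $E$ is a retract of $\Phi^{H_m}X$ and
\begin{equation}\label{eq:Induction}
\Phi^KX\in\Phi^K\cJ\quad\text{for all }K\notin\cF_j.
\end{equation}
For $j=m-1$, take $X=(G/H_m)_+\wedge E$. Suppose that we have $X$ for some $j\geq1$. Write $H=H_j$ and $W=N_G(H)/H$, and let $L$ be the finite localization of spectra away from $\Phi^H\cJ$. It is smashing. On $\bS[W]$-modules, it is the localization away from the perfect modules $\bS[W]\wedge F$ with $F\in\Phi^H\cJ$.

Let $\cJ'$ consist of the compact genuine $G$-spectra $Z$ for which $L\Phi^HZ$ is a perfect $L\bS[W]$-module. This is a thick subcategory. It is also an ideal, since smashing $L\bS[W]$ with a finite spectrum with $W$-action gives an induced module. It contains $\cJ$, and it contains $G/K_+$ for $K\in\cF_j$ by Lemma~\ref{lem:Perfect}. Thus $\Phi^K\cJ'$ contains all finite spectra when $K\in\cF_j$. By~\eqref{eq:Induction} and Proposition~\ref{prop:Detection}, we conclude that $iX\in\cJ'$.

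Replace $X$ by $X\oplus\Sigma X$, and put $M=\Phi^HX$. By Lemma~\ref{lem:Neeman}(3), there is a perfect $\bS[W]$-module $P_0$ with an $L$-equivalence $P_0\to LM$. Applying Lemma~\ref{lem:Neeman}(2) to $M\to LM$, we obtain an $L$-equivalence $f\colon P\to M$ with $P$ perfect. The cofiber of $f$ is an $L$-acyclic finite spectrum, so it lies in $\Phi^H\cJ$.

Let $X'$ be given by Lemma~\ref{lem:Attach}. If $K\in\cF_j\setminus\cF_{j-1}$, then $\cl K$ is conjugate to $H$, and so
\[
\Phi^KX'\simeq\Phi^HX'\in\Phi^H\cJ=\Phi^K\cJ.
\]
The geometric fixed points outside $\cF_j$, including those at $H_m$, are unchanged. This completes the induction.
\end{proof}

\section{Invertible objects}\label{sec:Picard}

By Lemma~\ref{lem:Conservative}, a dualizable object is invertible exactly when all of its geometric fixed points are spheres. Recording their dimensions gives a homomorphism $\dim$ from $\Pic(\SpO)$ to the conjugation invariant integer valued functions on subgroups. We study its kernel and then its image.

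\subsection{Objects of dimension zero}

\begin{lemma}\label{lem:Connective}
Suppose that $\Phi^KZ$ is connective for all $K$. Then $Z^H$ is connective and $\gamma_H$ is surjective on $\pi_0$ for all $H$.
\end{lemma}

\begin{proof}
Use the filtration of $Z$ from the compact case. A cell structure on $E\cF_j$ shows that the $j$th quotient is built by sums, extensions, and a sequential colimit from the objects $\Sigma^nB_j\wedge Z$ with $n\geq0$. These have connective fixed points, by Lemma~\ref{lem:Layer} and Proposition~\ref{prop:Splitting}. This proves the first claim.

For the second, let $\cF$ be the family of subgroups of order less than $|H|$. By Lemma~\ref{lem:Geometric}, the fiber of $\gamma_H$ is $(E\cF_+\wedge Z)^H$. This is connective by the first claim.
\end{proof}

For genuine spectra and the empty family, the next result follows from~\cite{FLM}.

\begin{proposition}\label{prop:Finite}
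Let $\cF$ be a family. Consider the objects $\tE\cF\wedge X$, where $X$ is dualizable and $\Phi^KX\simeq S^0$ for all $K\notin\cF$. Their equivalence classes form a finite group under the smash product, with unit $\tE\cF$.
\end{proposition}

\begin{proof}
An inverse to $\tE\cF\wedge X$ is given by $\tE\cF\wedge DX$, so the only issue is finiteness. Let $T$ be the disjoint union of the $G/H$ for closed $H\notin\cF$, and put $R=\tE\cF\wedge T_+$. We show that every object in question is a retract of $R$.

By Lemma~\ref{lem:Connective}, for each closed $H\notin\cF$ there is a map $G/H_+\to\tE\cF\wedge X$ that hits a generator of $\pi_0\Phi^HX$. Together these give a map $q\colon R\to\tE\cF\wedge X$. It is surjective on $\pi_0\Phi^K$ for every $K$. Indeed, the target vanishes for $K\in\cF$, and for $K\notin\cF$ we use the naturality of $\rho_K$. So the fiber $Q$ of $q$ has connective geometric fixed points, and the same is true of $DX\wedge Q$.

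We have $Q^K=0$ for $K\in\cF$ by Lemma~\ref{lem:Geometric}. Hence
\[
[\tE\cF\wedge X,\Sigma Q]\cong[X,\Sigma Q]\cong\pi_{-1}(DX\wedge Q)^G=0,
\]
and $q$ has a section.

The ring $\Lambda=[R,R]\cong[T_+,R]$ is free of finite rank as an abelian group, by Proposition~\ref{prop:Splitting}. Equivalence classes of retracts of $R$ correspond to isomorphism classes of summands of the module $\Lambda$. Let $N$ be the intersection of $\Lambda$ with the radical of $\mathbb Q\otimes\Lambda$. This ideal is nilpotent, so finitely generated projective $\Lambda$-modules are determined by their reductions modulo $N$. The ring $\Lambda/N$ is an order in a semisimple $\mathbb Q$-algebra. By the Jordan--Zassenhaus theorem~\cite[Section 24]{CR}, it has only finitely many isomorphism classes of lattices of bounded rank.
\end{proof}

\subsection{Realizing dimension functions}

\begin{definition}
A \textbf{Borel function} is a conjugation invariant function $n$ from the subgroups of $G$ to $\mathbb Z$ such that
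\[
n(K)-n(H)=\sum_{K<L<H}\big(n(L)-n(H)\big)
\]
whenever $K$ is normal in $H$ and $H/K\cong C_p\times C_p$ for a prime $p$. Let $\mathcal B_{\cO}(G)$ be the group of Borel functions with $n(K)=n(\cl K)$ for all $K$.
\end{definition}

We quote the genuine case.

\begin{theorem}[{\cite{tDP,FLM}}]\label{thm:Genuine}
The dimension functions of invertible genuine $G$-spectra are Borel functions. They form a group whose rank is the number of conjugacy classes of subgroups with cyclic abelianization.
\end{theorem}

If the abelianization of $H$ is not cyclic, then the Borel relation determines $n(H)$ from the values of $n$ on proper subgroups of $H$. So Theorem~\ref{thm:Genuine} implies that every Borel function has a positive multiple that is the dimension function of an invertible genuine $G$-spectrum.

\begin{theorem}\label{thm:Picard}
The dimension function defines a homomorphism
\[
\dim\colon\Pic(\SpO)\to\mathcal B_{\cO}(G)
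\]
with finite kernel and finite cokernel. In particular, $\Pic(\SpO)$ is finitely generated and has the same rank as $\mathcal B_{\cO}(G)$.
\end{theorem}

\begin{proof}
An invertible $X$ is balanced and $\dim X=\dim iX$, so $\dim X\in\mathcal B_{\cO}(G)$. The kernel is finite by Proposition~\ref{prop:Finite} for the empty family.

Let $n\in\mathcal B_{\cO}(G)$. We must realize a positive multiple of $n$, so we may assume that $n=\dim Y$ for an invertible genuine $G$-spectrum $Y$. We show by descending induction on $j$ that there are a dualizable $X\in\SpO$ and an integer $m\geq1$ with
\[
\Phi^KX\simeq S^{mn(K)}\quad\text{for all }K\notin\cF_j.
\]
The condition is empty for $j=r$, and the case $j=0$ proves the theorem.

Suppose that we have $X$ and $m$ for some $j\geq1$. Write $H=H_j$ and $W=N_G(H)/H$. Apply Proposition~\ref{prop:Finite} in $\Sp^G$ to the family $\cF_j$ and the object $iX\wedge Y^{-m}$. After replacing $X$ by a smash power and $m$ by the corresponding multiple, we have
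\[
\tE\cF_j\wedge iX\simeq\tE\cF_j\wedge Y^m.
\]
Lemma~\ref{lem:Neeman}(1) and (2) now give maps
\[
iX\leftarrow Z\to Y^m
\]
whose cofibers are in the thick subcategory generated by the $G/K_+$ with $K\in\cF_j$. Apply $\Phi^H$ and form the pushout. By Lemma~\ref{lem:Perfect}, we obtain maps of $\bS[W]$-modules
\[
\Phi^HX\to M\leftarrow\Phi^HY^m
\]
with perfect cofibers.

Apply Lemma~\ref{lem:Attach} to the fiber of the first map. This gives a dualizable $X'$ with $\Phi^HX'\simeq M$. Let $P$ be the cofiber of the second map. Taking Spanier--Whitehead duals gives a cofiber sequence
\[
DP\to\Phi^H(DX')\to\Phi^HY^{-m}.
\]
The module $DP$ is perfect because $D(W_+)\simeq W_+$. A second application of Lemma~\ref{lem:Attach}, now to $DX'$, gives a dualizable $X''$ with $\Phi^HX''\simeq S^{-mn(H)}$.

The dual $DX''$ has the same geometric fixed points as $X$ outside $\cF_j$. For $K\in\cF_j\setminus\cF_{j-1}$, the closure $\cl K$ is conjugate to $H$, so
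\[
\Phi^K(DX'')\simeq\Phi^H(DX'')\simeq S^{mn(H)}=S^{mn(K)}.
\]
This completes the induction.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G$ be abelian. For $L\leq G$, let $\delta_L(K)$ be $1$ if $K\leq L$ and $0$ otherwise. The $\delta_L$ form a basis for the functions on subgroups. Those with $L$ closed span the functions that are invariant under closure. Those with $G/L$ cyclic are Borel functions, and they span all Borel functions rationally, because $G$ has as many cyclic quotients as cyclic subgroups. So the rank of $\Pic(\SpO)$ is the number of closed subgroups $L$ with $G/L$ cyclic.
\end{example}

\begin{example}
Let $G$ be nontrivial, and let $\cO$ be the indexing category in which the only subgroups admissible in $H$ are $H$ and the trivial group $e$. The closed subgroups are $e$ and $G$, so the dualizable objects are generated by $G_+$ and $S^0$. A function that is invariant under closure is determined by $n(e)$ and $n(G)$. The Borel relation forces these to be equal precisely when $G$ contains some $C_p\times C_p$.

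Therefore $\Pic(\SpO)$ has rank two if $G$ has periodic cohomology, and rank one otherwise. For $G=\Sigma_3$ the rank is two, although $\Sigma_3$ acts freely on the unit sphere of no nonzero representation. This is a stable counterpart of Swan's free actions on homotopy spheres~\cite{Swan}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BaHo} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{Balmer} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem{BS} P.~Balmer and B.~Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. 208 (2017).

\bibitem{BHK} D.~Barnes, M.~A.~Hill, and M.~K\k{e}dziorek, \emph{Splitting rational incomplete Mackey functors}, preprint (2024).

\bibitem{BGH} T.~Barthel, J.~P.~C.~Greenlees, and M.~Hausmann, \emph{On the Balmer spectrum for compact Lie groups}, Compos. Math. 156 (2020).

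\bibitem{BHNNNS} T.~Barthel, M.~Hausmann, N.~Naumann, T.~Nikolaus, J.~Noel, and N.~Stapleton, \emph{The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. 216 (2019).

\bibitem{Barwick} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. 304 (2017).

\bibitem{BHNinfty} A.~J.~Blumberg and M.~A.~Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. 285 (2015).

\bibitem{BHOTamb} A.~J.~Blumberg and M.~A.~Hill, \emph{Incomplete Tambara functors}, Algebr. Geom. Topol. 18 (2018).

\bibitem{BHStable} A.~J.~Blumberg and M.~A.~Hill, \emph{Equivariant stable categories for incomplete systems of transfers}, preprint (2019).

\bibitem{BHBi} A.~J.~Blumberg and M.~A.~Hill, \emph{Bi-incomplete Tambara functors}, preprint (2021).

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory}, Vol.~I, Wiley, 1981.

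\bibitem{tDP} T.~tom Dieck and T.~Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES 56 (1982).

\bibitem{FLM} H.~Fausk, L.~G.~Lewis, Jr., and J.~P.~May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001).

\bibitem{GM} B.~Guillou and J.~P.~May, \emph{Models of $G$-spectra as presheaves of spectra}, Algebr. Geom. Topol. 24 (2024).

\bibitem{Illman} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983).

\bibitem{Krause} A.~Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, preprint (2020).

\bibitem{Lewis} L.~G.~Lewis, Jr., \emph{Splitting theorems for certain equivariant spectra}, Mem. Amer. Math. Soc. 144 (2000), no.~686.

\bibitem{LMS} L.~G.~Lewis, Jr., J.~P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

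\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{Robalo} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem{Swan} R.~G.~Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960).

\end{thebibliography}

\end{document}
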